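\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Rp}{\left]0,\infty\right[}

\title{Large time behavior of the fragmentation equation with shattering:\\
A short proof via a ruin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haas proved that solutions of the self-similar fragmentation equation with
negative index converge, after rescaling, to a quasi-stationary profile.
Equivalently, a nonincreasing self-similar Markov process conditioned to be
positive has a scaling limit. We give a short proof, covering both the bounded
and the unbounded initial measures of her theorem. A ratio of two tail
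probabilities of the extinction time is written as a ruin probability, which is
then bounded from both sides by stopping an exponential martingale.

The argument also removes several hypotheses. In particular, when the process
starts from a fixed point, the limit theorem holds for every nonzero subordinator
without drift.
\end{abstract}

\section{Introduction and main results}

When small particles split fast enough, matter is ground to dust in finite time
and the mass carried by particles of positive size decreases \cite{Filippov,McGZ}.
Haas \cite{Haas} described this regime for the equation
\begin{equation}\label{frag}
\partial_t\langle\mu_t,f\rangle=\int_0^\infty x^\alpha
\int_0^1\bigl(f(xy)-yf(x)\bigr)B(dy)\,\mu_t(dx),\qquad f\in C^1_c(\Rp).
\end{equation}
Here $\alpha<0$, the measure $B$ on $]0,1[$ satisfies
$0<\int_0^1y(1-y)B(dy)<\infty$, and $\int_0^\infty x\mu_0(dx)=1$. The mass left
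at time $t$ is $m(t):=\int_0^\infty x\mu_t(dx)$, and the question is how this mass
is distributed for large $t$.

The question is a probabilistic one. Let $\xi$ be a driftless subordinator whose
L\'evy measure $\Pi$ is the image of $xB(dx)$ under $x\mapsto-\ln x$, and let
$X(0)$ be independent of $\xi$ with law $x\mu_0(dx)$. Set
\begin{equation}\label{defX}
X(t):=X(0)\exp\bigl(-\xi_{\rho(X(0)^\alpha t)}\bigr),\qquad
\rho(s):=\inf\Bigl\{u\ge0:\int_0^ue^{\alpha\xi_r}dr>s\Bigr\},
\end{equation}
with $X(t)=0$ when the time change is infinite. As in \cite{Haas}, \emph{the
solution} of \eqref{frag} means the family given by
\begin{equation}\label{sol}
x\mu_t(dx)=\PP(X(t)\in dx),\qquad x>0.
\end{equation}
By \cite[Theorem 1.1]{Haas}, this family solves \eqref{frag}. For $\mu_0$ with
bounded support, it is the only solution that has $m\le1$ and charges no interval
$[M,\infty[$ left uncharged by $\mu_0$. This well-posedness result only identifies
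the object under study and plays no part in our proofs.

The answer involves the functions
\[
\phi(u):=\int_0^1(1-x^u)xB(dx)\qquad\text{and}\qquad
\varphi,\ \text{the inverse of }u\mapsto u/\phi(u),
\]
and the hypothesis
\begin{equation}\label{H}\tag{H}
u\mapsto\int_0^{1-u}xB(dx)\ \text{ is regularly varying at $0$ with index }
-\beta,\quad 0\le\beta<1.
\end{equation}
The limit profile $\mu_\infty$ is the unique measure on $\Rp$ such that
$x\mu_\infty(dx)$ is a probability and
$\int_0^\infty x^{n|\alpha|}x\mu_\infty(dx)=\phi(|\alpha|)\cdots\phi(n|\alpha|)$
for all $n\ge1$.

Our purpose is to give a simpler proof of the main theorem of \cite{Haas}, namely
Theorem 3.1 there, which appears as Theorems 1.3 and 1.6(ii) in the language of
\eqref{frag}. The original proof starts from the logarithmic tail estimate of
Rivero \cite{Rivero} for the extinction time. It sharpens this to an estimate of
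the hazard rate by iterating the integral equation for the density
\cite{CPY}, and concludes with a lemma of Chow and Cuzick \cite{CC} and the method
of moments. For $X(0)=1$, Haas and Rivero \cite{HR} allowed killing and weakened
\eqref{H} to the positive increase condition
\begin{equation}\label{PI}
\limsup_{u\to\infty}u\phi'(u)/\phi(u)<1,
\end{equation}
again by iterating the integral equation. Exact equivalents of the tail, from which
the case $X(0)=1$ also follows, were later obtained under \eqref{PI} by Haas
\cite{Haas21}, with a refined iteration, and by Minchev and Savov \cite{MS}, with a
saddle point analysis. See \cite{MSsurvey} for a survey.

We replace all these estimates by one two-sided inequality,
Proposition~\ref{key}, whose proof is an application of optional stopping. The
convergence is then obtained without densities, integral equations or any prior
information on the tail. The ingredients are not new. The passage from $X$ to its
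residual lifetime is taken from \cite{Haas,HR}. The link between exponential
functionals and ruin probabilities goes back to Harrison \cite{Harrison} and
Paulsen \cite{Paulsen}. The stopping argument is the martingale proof of Lundberg's
inequality \cite{Gerber}, used with a level-dependent exponent in the spirit of the
local adjustment coefficients of Asmussen and Nielsen \cite{AN}. We have not seen
these ideas combined for the present problem.

\subsection{Initial measure $\mu_0$ with bounded support}

By scaling, the supremum of the support can be taken equal to $1$.

\begin{theorem}\label{bounded}
Let the support of $\mu_0$ have supremum $1$. Assume either \eqref{H} or
$\mu_0(\{1\})>0$. Then, for every bounded continuous $f:\Rp\to\mathbb R$,
\[
\frac1{m(t)}\int_0^\infty
f\biggl(\Bigl(\frac{\varphi(|\alpha|t)}{|\alpha|t}\Bigr)^{1/|\alpha|}x\biggr)
x\mu_t(dx)\xrightarrow[t\to\infty]{}\int_0^\infty f(x)x\mu_\infty(dx).
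\]
The same holds with any asymptotically equivalent normalization.
\end{theorem}

Theorem 1.3 of \cite{Haas} is this statement under \eqref{H} and
$\int_0|\ln x|xB(dx)<\infty$. When $\mu_0(\{1\})>0$, no condition on $B$ is
needed here. To our knowledge, this case was previously known only under
\eqref{PI}.

\subsection{Initial measure $\mu_0$ with unbounded support}

Given $C,\gamma>0$, let $h$ be the inverse of
$u\mapsto u^{1+|\alpha|/\gamma}/\phi(u)$ and put
\[
\delta:=\bigl(1-\beta+|\alpha|/\gamma\bigr)^{-1},\qquad
K:=|\alpha|^{\delta-1}(\gamma C)^{\delta|\alpha|/\gamma}.
\]

\begin{theorem}\label{unbounded}
Assume \eqref{H} and
\begin{equation}\label{tail}
\ln\int_{]x,\infty[}y\mu_0(dy)\sim-Cx^\gamma\qquad\text{as }x\to\infty.
\end{equation}
Then $-\ln m(t)\sim Kh(t)/\delta$ and, for every bounded continuous
$f:\Rp\to\mathbb R$,
\[
\frac1{m(t)}\int_0^\infty
f\biggl(\Bigl(\frac{Kh(t)}{t}\Bigr)^{1/|\alpha|}x\biggr)
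x\mu_t(dx)\xrightarrow[t\to\infty]{}\int_0^\infty f(x)x\mu_\infty(dx).
\]
\end{theorem}

In \cite{Haas}, $\mu_0$ is assumed to have a density $u_0$ near $\infty$ with
$\ln u_0(x)\sim-Cx^\gamma$. This implies \eqref{tail}, because
$\ln\int_x^\infty ye^{-cy^\gamma}dy\sim-cx^\gamma$ for every $c>0$. The convergence
is proved there under two further assumptions, which we do not need:
$\int_0|\ln x|xB(dx)<\infty$, and regular variation of $(\ln m)'$.

\begin{remark}
The constant $K$ equals the constant $C_{\alpha,\beta,\gamma,C}$ of \cite{Haas}.
Theorems 1.6(ii) and 3.1(ii) of that paper print it in the denominator of the
normalization. This is a misprint: the proof given there, which combines Theorem
1.6(i) with Lemma 3.5, also puts it in the numerator.
\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{background} lists the classical facts that we use. In
Section~\ref{main} the results are restated in terms of $X$ and proved.
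Section~\ref{example} gives an example in which \eqref{PI} fails.

\section{Background on subordinators and regular variation}\label{background}

\subsection{Subordinators}

Throughout, $\xi$ starts from $0$, has no drift and no killing, and $\Pi\ne0$. Then
\[
\EE[e^{-u\xi_t}]=e^{-t\phi(u)},\qquad
\phi(u)=\int_0^\infty(1-e^{-uv})\Pi(dv),
\]
so that $\exp(-u\xi_t+t\phi(u))$ is a martingale for each $u>0$; see
\cite{Bertoin}. The function $\phi$ is strictly concave, $\phi(0)=0$, and
$\phi(u)/u\to0$ as $u\to\infty$. Hence $\varphi$ is an increasing bijection from
$]x_0,\infty[$ onto $\Rp$, where $x_0:=1/\phi'(0+)\in[0,\infty[$, and
\begin{equation}\label{root}
\phi(\varphi(x))=\varphi(x)/x,\qquad x>x_0.
\end{equation}

The exponential functional $I:=\int_0^\infty e^{\alpha\xi_r}dr$ is positive and has
finite mean. Bertoin and Yor \cite[Propositions 1 and 2]{BY} showed that there is a
unique law on $\Rp$ with moments $\phi(|\alpha|)\cdots\phi(n|\alpha|)$, $n\ge1$,
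and that a variable $R$ with this law, independent of $I$, satisfies
\begin{equation}\label{fact}
RI\overset{d}{=}\mathbf e,
\end{equation}
where $\mathbf e$ is exponential with mean $1$. Thus $x\mu_\infty(dx)$ is the law
of $R^{1/|\alpha|}$.

\subsection{Regular variation}

In terms of $\Pi$, \eqref{H} says that $v\mapsto\Pi(]v,\infty[)$ is regularly
varying at $0$ with index $-\beta$. The Laplace transform of this function is
$\phi(u)/u$, so $\phi$ is regularly varying at $\infty$ with index $\beta$ by
Karamata's theorems \cite[Sections 1.5 and 1.7]{BGT}. The inverse of an increasing
regularly varying function with index $\kappa>0$ is regularly varying with index
$1/\kappa$ \cite[Theorem 1.5.12]{BGT}. So $\varphi$ has index $1/(1-\beta)$ and $h$
has index $\delta$. Since $\varphi$ is monotone, it follows that under \eqref{H},
\begin{equation}\label{slow}
\varphi(x')/\varphi(x)\to1\qquad\text{when }x\to\infty\text{ and }x'/x\to1.
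\end{equation}

\section{Asymptotic behavior of self-similar Markov processes}\label{main}

Let $X$ be the self-similar Markov process \eqref{defX}; see \cite{Lamperti}. It is
positive exactly up to the time $\zeta:=X(0)^{|\alpha|}I$, so that
$m(t)=\PP(\zeta>t)$. We write $\PP_t:=\PP(\,\cdot\mid X(t)>0)$; it will be seen
below that $m(t)>0$. Convergence in law always refers to bounded continuous test
functions on $\Rp$.

\begin{theorem}\label{thm}
\begin{enumerate}
\item[\rm(i)] Let the support of the law of $X(0)$ have supremum $1$, and assume
either \eqref{H} or $\PP(X(0)=1)>0$. Then, under $\PP_t$,
\[
\Bigl(\frac{\varphi(|\alpha|t)}{|\alpha|t}\Bigr)^{1/|\alpha|}X(t)
\xrightarrow[t\to\infty]{d}R^{1/|\alpha|}.
\]
\item[\rm(ii)] Assume \eqref{H} and $\ln\PP(X(0)>x)\sim-Cx^\gamma$ as
$x\to\infty$. Then $-\ln m(t)\sim Kh(t)/\delta$ and, under $\PP_t$,
\[
\Bigl(\frac{Kh(t)}{t}\Bigr)^{1/|\alpha|}X(t)
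\xrightarrow[t\to\infty]{d}R^{1/|\alpha|}.
\]
\item[\rm(iii)] Assume \eqref{H} and $\int^\infty v\Pi(dv)<\infty$. Then $m$ is
continuously differentiable on $\Rp$, whatever the law of $X(0)$.
\end{enumerate}
\end{theorem}

By \eqref{sol} and Slutsky's lemma, (i) and (ii) give Theorems~\ref{bounded}
and~\ref{unbounded}. Assertion (iii) is not used for the convergences. We include
it because it is part of \cite[Theorem 3.1(ii)]{Haas}.

The process $X^{|\alpha|}$ is again of the form \eqref{defX}, with index $-1$ and
subordinator $|\alpha|\xi$. This substitution leaves $\zeta$ and $R$ unchanged. It
replaces $\phi$ by $\phi(|\alpha|\,\cdot)$, $\varphi$ by
$\varphi(|\alpha|\,\cdot)/|\alpha|$, and $\gamma$ by $\gamma/|\alpha|$.
\emph{We therefore take $\alpha=-1$ in the proofs}, and return to general $\alpha$
only to compute $K$.

\subsection{Tail behavior of the extinction time}

Let $G(x):=\PP(I>x)$. Everything rests on the following inequalities.

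\begin{proposition}\label{key}
The function $G$ is positive. For $x_0<x\le z$,
\begin{equation}\label{upper}
\frac{G(z)}{G(x)}\le(x/z)^{\varphi(x)}.
\end{equation}
For $0<x\le z<y$ with $y>x_0$,
\begin{equation}\label{lower}
\frac{G(z)}{G(x)}\ge
\frac{(x/z)^{\varphi(y)}-(x/y)^{\varphi(y)}}{1-(x/y)^{\varphi(y)}}
\ge(x/z)^{\varphi(y)}-(x/y)^{\varphi(y)}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $0<x<z$, the case $x=z$ being trivial, and set
\[
V_t:=e^{\xi_t}\Bigl(z-\int_0^te^{-\xi_s}ds\Bigr),\qquad
T:=\inf\{t\ge0:V_t\le x\}.
\]
The process $V$ starts from $z$ and has no downward jumps while it is positive, so
$V_T=x$ on $\{T<\infty\}$. On this event,
\[
I-z=e^{-\xi_T}(\tilde I-x),\qquad\text{where }
\tilde I:=\int_0^\infty e^{-(\xi_{T+s}-\xi_T)}ds.
\]
Moreover, $I>z$ forces $V$ to reach $0$, and hence $T<\infty$. So
$\{I>z\}=\{T<\infty,\ \tilde I>x\}$, and the strong Markov property gives
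\begin{equation}\label{ruin}
G(z)=\PP(T<\infty)\,G(x).
\end{equation}

We now bound $\PP(T<\infty)$. Differentiating
$\ln(z-\int_0^te^{-\xi_s}ds)$ shows that
$\ln V_t=\ln z+\xi_t-\int_0^tds/V_s$ for finite $t\le T$. For $c>x_0$, the process
$M^c_t:=\exp(\varphi(c)(t/c-\xi_t))$ is a martingale with mean $1$, by
\eqref{root}, and
\begin{equation}\label{mart}
M^c_t=\Bigl(\frac z{V_t}\Bigr)^{\varphi(c)}
\exp\biggl(\varphi(c)\int_0^t\Bigl(\frac1c-\frac1{V_s}\Bigr)ds\biggr)
\qquad\text{for finite }t\le T.
\end{equation}

Take $c=x$. The integrand in \eqref{mart} is nonnegative before $T$, so optional
stopping gives
\[
1\ge\EE[M^x_T;\,T<\infty]\ge(z/x)^{\varphi(x)}\,\PP(T<\infty).
\]

Take $c=y$, write $w:=\varphi(y)$, and let $\sigma\le T$ be the exit time of $V$
from $]x,y[$. The integrand is now negative before $\sigma$, so
$M^y_t\le(z/V_t)^w\le(z/x)^w$ for finite $t\le\sigma$. The stopped martingale is
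thus bounded, and $\EE[M^y_\sigma]=1$. Here $M^y_\infty=0$ a.s., because
$\EE[(M^y_t)^{1/2}]=\exp(t(\phi(w)/2-\phi(w/2)))\to0$ by strict concavity. On
$\{T=\infty\}$, either $\sigma=\infty$ or $V_\sigma\ge y$, and in both cases
$M^y_\sigma\le(z/y)^w$. Therefore
\[
1\le(z/x)^w\,\PP(T<\infty)+(z/y)^w\bigl(1-\PP(T<\infty)\bigr).
\]

Solving the last two displays for $\PP(T<\infty)$ gives the bounds in
\eqref{upper} and \eqref{lower}. In particular $\PP(T<\infty)>0$. Since $G(x)>0$
for small $x$, \eqref{ruin} shows that $G(z)>0$ for all $z$.
\end{proof}

The two bounds match on the scale $x/\varphi(x)$, with no assumption on $\Pi$.

\begin{proposition}\label{gumbel}
As $x\to\infty$ and $s\to s_0\in\Rp$,
\[
\frac{G\bigl(x(1+s/\varphi(x))\bigr)}{G(x)}\longrightarrow e^{-s_0}.
\]
\end{proposition}

\begin{proof}
Let $u:=\varphi(x)$, which tends to $\infty$, and $z:=x(1+s/u)$. Fix $\lambda>1$
and choose $y:=\lambda u/\phi(\lambda u)$, so that $y>x$ and
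$\varphi(y)=\lambda u$. By Proposition~\ref{key},
\[
(1+s/u)^{-\lambda u}-(x/y)^{\lambda u}\le\frac{G(z)}{G(x)}\le(1+s/u)^{-u},
\]
the first inequality being trivial if $z\ge y$. Since $x=u/\phi(u)$,
\[
(x/y)^{\lambda u}\le\exp\bigl(-\lambda u(1-x/y)\bigr)
=\exp\bigl(-x(\lambda\phi(u)-\phi(\lambda u))\bigr).
\]
The function $u\mapsto\lambda\phi(u)-\phi(\lambda u)$ vanishes at $0$ and has
derivative $\lambda(\phi'(u)-\phi'(\lambda u))>0$. It therefore stays away from $0$
for large $u$, and $(x/y)^{\lambda u}\to0$. So every limit point of $G(z)/G(x)$
lies in $[e^{-\lambda s_0},e^{-s_0}]$. Let $\lambda\downarrow1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Put $W_t:=t/X(0)$, so that $\{X(t)>0\}=\{I>W_t\}$ and $m(t)=\EE[G(W_t)]>0$. The
next lemma reduces the problem to locating $W_t$ under $\PP_t$.

\begin{lemma}\label{transfer}
Let $r$ be a positive function such that $W_t\to\infty$ and
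$\varphi(W_t)/r(t)\to1$ in $\PP_t$-probability. Then $Y_t:=r(t)X(t)/t$ converges in
law to $R$ under $\PP_t$.
\end{lemma}

\begin{proof}
For $s>0$, conditioning on $X(0)$ gives
\[
\PP_t\Bigl(\frac{r(t)}t(\zeta-t)>s\Bigr)
=\EE_t\biggl[\frac{G\bigl(W_t(1+s/r(t))\bigr)}{G(W_t)}\biggr].
\]
The ratio is at most $1$. It tends to $e^{-s}$ in $\PP_t$-probability, by
Proposition~\ref{gumbel} applied with $W_t$ and $s\varphi(W_t)/r(t)$ in place of
$x$ and $s$. Hence $r(t)(\zeta-t)/t$ converges in law to $\mathbf e$.

By the strong Markov property of $\xi$ at $\rho(W_t)$, we have
$\zeta-t=X(t)\tilde I$ under $\PP_t$, where $\tilde I$ is a copy of $I$ independent
of $X(t)$. Using \eqref{fact}, we get, for every real $\theta$,
\[
\EE_t[Y_t^{i\theta}]\,\EE[I^{i\theta}]\longrightarrow\Gamma(1+i\theta)
=\EE[R^{i\theta}]\,\EE[I^{i\theta}].
\]
As $\Gamma$ has no zeros, $\EE[I^{i\theta}]\ne0$ and this factor can be cancelled.
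By L\'evy's continuity theorem, $\ln Y_t$ converges in law to $\ln R$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm}(i)}

Let $a\in\left]0,1\right]$ satisfy $\PP(X(0)\ge a)>0$. Then
$m(t)\ge G(t/a)\PP(X(0)\ge a)$. By \eqref{upper} and dominated convergence,
\[
\PP_t(X(0)<a)\le
\frac{\EE\bigl[(X(0)/a)^{\varphi(t/a)};\,X(0)<a\bigr]}{\PP(X(0)\ge a)}
\xrightarrow[t\to\infty]{}0.
\]
Every $a<1$ is allowed, so $W_t/t\to1$ in $\PP_t$-probability. Under \eqref{H},
\eqref{slow} then gives $\varphi(W_t)/\varphi(t)\to1$. If $\PP(X(0)=1)>0$, we may
take $a=1$, and $\PP_t(W_t=t)\to1$. In both cases Lemma~\ref{transfer} applies with
$r=\varphi$. \qed

\subsubsection{Proof of Theorem \ref{thm}(ii)}

We locate $W_t$ by Laplace's method. This requires the logarithmic tail of $I$,
which is known \cite{Rivero,Haas} and is quickly recovered from
Proposition~\ref{key}.

\begin{lemma}\label{logtail}
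Under \eqref{H}, $-\ln G(x)\sim(1-\beta)\varphi(x)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $L:=-\ln G$ and $\kappa:=1/(1-\beta)$, and fix $c>1$. Proposition~\ref{key}
with $z=cx$ and $y=c^2x$ gives, as $x\to\infty$,
\[
\varphi(x)\ln c\le L(cx)-L(x)\le\varphi(c^2x)\ln c+o(1).
\]
Also $\varphi(cx)-\varphi(x)\sim(c^\kappa-1)\varphi(x)$. Put
$\ell:=\ln c/(c^\kappa-1)$. By the Stolz--Ces\`aro theorem, the limit points of
$L(c^n)/\varphi(c^n)$ lie in $[\ell,c^{2\kappa}\ell]$. Since $L$ and $\varphi$ are
monotone, those of $L(x)/\varphi(x)$ lie in $[c^{-\kappa}\ell,c^{3\kappa}\ell]$.
Both endpoints tend to $1/\kappa$ as $c\downarrow1$.
\end{proof}

Define $r=r(t):=h((\gamma C)^{1/\gamma}t)$ and $b=b(t):=r/\phi(r)$. Then
$\varphi(b)=r$ and $C(t/b)^\gamma=r/\gamma$. In particular $r$, $b$ and $t/b$ tend
to $\infty$. For fixed $v>0$, Lemma~\ref{logtail} and the hypothesis on $X(0)$ give
\[
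G(vb)=e^{-r(p(v)+o(1))},\qquad\PP(W_t<vb)=e^{-r(q(v)+o(1))},
\]
where $p(v):=(1-\beta)v^{1/(1-\beta)}$ and $q(v):=v^{-\gamma}/\gamma$. The
derivative of $p+q$ is $v^{\beta/(1-\beta)}-v^{-\gamma-1}$, so $p+q$ attains its
minimum only at $v=1$, where it equals $1/\delta$. By independence,
\begin{equation}\label{mlow}
m(t)\ge G(b)\,\PP(W_t<b)=e^{-r(1/\delta+o(1))}
\end{equation}
and, for $0\le v<v'\le\infty$, with $p(0)=q(\infty)=0$,
\begin{equation}\label{mup}
\PP\bigl(X(t)>0,\ vb\le W_t<v'b\bigr)\le G(vb)\,\PP(W_t<v'b)
=e^{-r(p(v)+q(v')+o(1))}.
\end{equation}

Fix $\varepsilon\in\left]0,1\right[$. The set
$[0,1-\varepsilon[\,\cup\,[1+\varepsilon,\infty[$ is a finite union of intervals
$[v,v'[$ with $p(v)+q(v')>1/\delta$. Indeed, $[0,\eta[$ and $[1/\eta,\infty[$
qualify for small $\eta$, since $q(0+)=p(\infty)=\infty$. On the bounded remainder
any fine enough partition works, by uniform continuity. Comparing \eqref{mup} with
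\eqref{mlow}, we obtain
\[
\PP_t\bigl(1-\varepsilon\le W_t/b<1+\varepsilon\bigr)\longrightarrow1.
\]
By \eqref{slow}, $\varphi(W_t)/r(t)\to1$ in $\PP_t$-probability, and
Lemma~\ref{transfer} shows that $r(t)X(t)/t$ converges in law to $R$. The last
display and \eqref{mup} also give
$m(t)\le e^{-r(p(1-\varepsilon)+q(1+\varepsilon)+o(1))}$. Together with
\eqref{mlow}, this yields $-\ln m(t)\sim r(t)/\delta$.

For general $\alpha$, the equation defining $r$ reads
$r^{1+|\alpha|/\gamma}/\phi(|\alpha|r)=(\gamma C/|\alpha|)^{|\alpha|/\gamma}t$.
Since $h$ is regularly varying with index $\delta$,
\[
r(t)=|\alpha|^{-1}h\bigl(|\alpha|(\gamma C)^{|\alpha|/\gamma}t\bigr)\sim Kh(t),
\]
which completes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm}(iii)}

When $\int^\infty v\Pi(dv)<\infty$, the variable $I$ has a continuous density $k$
on $\Rp$ \cite[Proposition 2.1]{CPY}. This is the only place where we use that
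fact. Take $y:=2x+x_0+1$ in the first inequality of \eqref{lower}. Its two sides
equal $1$ at $z=x$, and comparing their right derivatives there gives
\[
xk(x)\le\frac{G(x)\varphi(y)}{1-(x/y)^{\varphi(y)}}
\le\frac{G(x)\varphi(2x+x_0+1)}{1-2^{-\varphi(x_0+1)}}.
\]
The right-hand side is bounded on bounded sets. It tends to $0$ at $\infty$, by
Lemma~\ref{logtail} and the regular variation of $\varphi$. So $xk(x)$ is bounded
and continuous. By dominated convergence, $m(t)=\EE[G(W_t)]$ has the continuous
derivative $-t^{-1}\EE[W_tk(W_t)]$ on $\Rp$. \qed

\section{An example}\label{example}

Let $\alpha=-1$, $X(0)=1$ and
\[
\phi(u)=\int_0^1\bigl((1+u)^a-1\bigr)da=\frac u{\ln(1+u)}-1.
\]
This is a mixture of tempered stable Laplace exponents, and it has no drift since
$\phi(u)/u\to0$. Here $u\phi'(u)/\phi(u)\to1$, so both \eqref{H} and \eqref{PI}
fail. If $t=u/\phi(u)$, then $t-\ln(1+u)=t\ln(1+u)/u\to0$ as $u\to\infty$, whence
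$\varphi(t)\sim e^t$. By Theorem~\ref{thm}(i), the law of $e^tX(t)/t$ given
$X(t)>0$ converges to that of $R$. The surviving particles thus shrink
exponentially fast, whereas under \eqref{H} their size is regularly varying in $t$.

\end{document}
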